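# Bound States of Holes in the Rotating-Frame Gauge Theory of a Doped Antiferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the gauge theory of a doped antiferromagnet (AF) introduced by Kübert and Muramatsu, on a lattice and with the physical O(3) order parameter. On the basis of a large-$N$ gauge propagator, these authors expected holes to pair once a spin-gap opens. We prove that holes bind, and that no spin-gap is needed. Two holes bind at every value of the spin-stiffness, with a binding energy bounded below independently of the system size. With the two valleys of the square lattice, two pairs bind further into a state of charge $4e$. Binding persists at finite doping: in any ground state, the fraction of holes with fewer than three other holes within a distance $R$ is $O(1/R)$, uniformly in the doping. This excludes a dilute holon metal. Finally, deep in the quantum-disordered (QD) regime, an unpaired hole costs a fixed fraction of the spin-gap at every doping. We use no expansion in $1/N$ and no assumption about the magnetic state.

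## I. Introduction

Whether spin fluctuations bind the carriers of a doped AF is a basic question about the cuprates. Kübert and Muramatsu (KM) [1] approached it by rotating the spin axis of the holes into the local Néel direction. The holes then carry opposite charges under a U(1) gauge field, as in earlier theories [2]. At large $N$, KM found a transition to a QD phase and a gauge propagator proportional to the spin-gap. They expected bound states to form in that phase only. They did not establish the bound states, and the gauge coupling is not small.

Later work treats the pairing within large-$N$, Eliashberg or $\epsilon$-expansions [3,4]. In the Néel phase, two-hole states have been obtained from one-magnon exchange through a dipole coupling that is absent in the KM action [5]. Recently, Zhang and Bultinck [6] simulated a related bilayer model. They argued that a singlet pair gains about twice the spinon mass when that mass is large.

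Rigorous results come from time-reversal positivity [7]. For attractive fermions with $2N$ components, it gives convexity inequalities for the energy that point to $2N$-particle clusters [8]. These inequalities are not strict, so they give no binding energy. Strict pair binding is known for finite systems [9]. Grover [10] has recently proved a volume-independent gap for the Hubbard model at strong coupling. Here we obtain strict, volume-independent inequalities at *arbitrary* coupling, in the presence of an interacting spin-background that may be gapless.

We first put the KM theory on a periodic square lattice $\Lambda$ of side at least 3. Each site carries a unit vector $\mathbf n_x$ with angular momentum $\mathbf l_x$. The holes have spin $\frac12$ and a valley index $f=1,\dots,L$. The pockets at $(\pi/2,\pm\pi/2)$ correspond to $L=2$. Let $N_x$ and $\mathbf S_x$ be the number and the spin of the holes at $x$, and let $\mathbf S_x^\perp=\mathbf S_x-\mathbf n_x(\mathbf n_x\cdot\mathbf S_x)$. In the laboratory frame,

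$$
\begin{aligned}
H={}&\frac{\Omega}{2}\sum_x\Big[(\mathbf l_x+\kappa\,\mathbf S_x^\perp)^2+\xi\,(\mathbf n_x\cdot\mathbf S_x)^2\Big]-J\sum_{\langle xy\rangle}\mathbf n_x\cdot\mathbf n_y\\
&-\sum_{\langle xy\rangle}\Big[\sum_f\big(c^\dagger_{xf}\,t_{xy}\,c_{yf}+\text{h.c.}\big)+w_{xy}(N_x+N_y)\Big].
\end{aligned}\tag{1}
$$

Here $\Omega>0$ and $\xi\ge0$. The hopping is $t_{xy}=t^0_{xy}+i\,\mathbf t_{xy}\cdot\boldsymbol\sigma$, with $t^0_{xy}$ and $\mathbf t_{xy}$ real. Both $t_{xy}$ and $w_{xy}$ are smooth functions of $(\mathbf n_x,\mathbf n_y)$ with bounded gradients, and

$$0<t_0\le|t_{xy}|\le t,\qquad 0\le w_{xy}\le t .$$

The action of Ref. [1] corresponds, in lattice units, to

$$\Omega=gc^2,\quad J=1/g,\quad t_{xy}=\tfrac1{2m}+i\gamma\,\boldsymbol\sigma\cdot(\mathbf n_x\times\mathbf n_y),\quad w_{xy}=\tfrac\gamma2|\mathbf n_x-\mathbf n_y|^2 .$$

The parameter $\kappa$ produces the temporal current-current coupling $\frac{i\kappa}2\,c^\dagger\boldsymbol\sigma c\cdot(\mathbf n\times\partial_\tau\mathbf n)$. At $\kappa=1$ only the U(1) field survives in the time derivative of the rotating frame.

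For the composite gauge field, $\xi=0$. In the large-$N$ action of KM the temporal gauge field is instead an independent variable. Its deviation $a$ from the composite field has the action $\int[2a^2/\Omega+2ia\,\mathbf n\cdot\mathbf S]$, and integrating it out gives $\xi=1$. We cover both versions.

Let $\nu$ be the lowest eigenvalue of the first square bracket of Eq. (1) for spin $\frac12$. For this spin,

$$(\mathbf l+\kappa\mathbf S^\perp)^2=\mathbf l^2+2\kappa\,\mathbf l\cdot\mathbf S+\kappa^2/2 ,$$

which has a zero eigenvalue only for $\kappa=0$ or $2$. We assume $\nu>0$, that is, $\xi>0$ or $\kappa\ne0,2$.

Below, $\Delta$, $c$ and $C$ are positive constants that depend only on $\Omega,J,\kappa,\xi$ and the bounds on $t_{xy}$ and $w_{xy}$. They do not depend on $\Lambda$, $L$ or the doping. They can be chosen uniformly for $J$ in any bounded interval, in particular across the Néel–QD transition [11]. Let $E_M$ be the lowest energy with $M$ holes, and let $E_g(\mu)$ be the ground-state energy of $H-\mu N$, where $N=\sum_xN_x$.

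**Theorem 1 (pairs).** *For every $L\ge1$,*

$$2E_1-E_2-E_0\ge\Delta .$$

*If $U=\xi\Omega/4>0$, the left side is also at least $\Delta_U$, which is independent of $J$ and $\kappa$ and is defined by*

$$\frac1U=\int\frac{d^2q}{(2\pi)^2}\,\frac1{2t\,\omega_q+\Delta_U},\qquad \omega_q=4-2\cos q_1-2\cos q_2 .\tag{2}$$

One has $\Delta_U\simeq64t\,e^{-8\pi t/U}$ for $U\ll t$, and always $\Delta_U\ge U-8t$.

**Theorem 2 (quartets and larger clusters).** *For $L\ge2$ one has $2E_2-E_4-E_0\ge\Delta$. Moreover, for $0<M<2L$,*

$$E_M-E_0\ge\frac M{2L}(E_{2L}-E_0)+\frac\Delta{2L}.$$

*Thus $2L$ holes are bound against every break-up.*

**Theorem 3 (finite doping).** *Let $L$ be even, and let the side of $\Lambda$ be a proper multiple of $R\ge2$. Let $N_R$ count the holes that have fewer than $2L$ holes, themselves included, within distance $R$ in the maximum norm. Then for every $\mu$,*

$$H-\mu N\ \ge\ E_g(\mu)+\frac{\Delta}{4L^2}\,N_R-\frac{8t}{R}\,N .\tag{3}$$

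*In particular, every ground state obeys $\langle N_R\rangle\le\dfrac{32L^2t}{\Delta R}\langle N\rangle$.*

**Theorem 4 (gap at every doping).** *Let $L=2$. For every $\mu$, the spectrum of $H-\mu N$ on states with odd $N$ lies above $E_g(\mu)$ by at least*

$$\max\Big\{\frac{\xi\Omega}8-32t,\ \ \frac{\nu\Omega}2-4|J|-64t\Big\}.$$

The paper is organized as follows. Section II A sets up the positivity that we use. Section II B contains the main inequality and proves Theorems 1 and 2. Sections II C and II D treat finite doping. In Section III we compare the results with the large-$N$ picture. The local estimates needed in Section II B are collected in the Appendix.

## II. Non-perturbative treatment of the gauge theory

### A. Positivity and products of wave functions

Time reversal $T$ is $i\sigma^y$ times complex conjugation. It commutes with the one-hole operator $h$ given by the second line of Eq. (1). It also commutes with $i(\mathbf l+\kappa\mathbf S^\perp)$ and with $i\,\mathbf n\cdot\mathbf S$.

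Following Lieb [7], we divide the holes into a left and a right group, with state spaces $\mathcal A$ and $\mathcal B$. We use $T$ to identify the right space with its dual. The groups will consist either of the two halves of the valleys or of distinguishable holes.

A wave function $\Psi(\mathbf n)$ is then a linear map from $\mathcal B$ to $\mathcal A$. The scalar product is $\int d\mathbf n\,\mathrm{Tr}\,\Psi^\dagger\Psi'$, with normalized measure on each sphere. The Hamiltonian becomes

$$H\Psi=V\Psi+h\Psi+\Psi h-\tfrac12\sum_\alpha D_\alpha^2\Psi,\qquad D_\alpha\Psi=\partial_\alpha\Psi+a_\alpha\Psi-\Psi a_\alpha ,\tag{4}$$

where $V=-J\sum\mathbf n_x\cdot\mathbf n_y$. The index $\alpha$ takes four values at each site. For three of them, $\partial_\alpha+a_\alpha$ is a component of $i\sqrt\Omega(\mathbf l_x+\kappa\mathbf S_x^\perp)$. For the fourth, $\partial_\alpha=0$ and $a_\alpha=i\sqrt{\xi\Omega}\,\mathbf n_x\cdot\mathbf S_x$. Each $D_\alpha$ is anti-Hermitian, obeys the product rule, and commutes with $\Psi\mapsto\Psi^\dagger$.

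We write $E(\mathcal A,\mathcal B)$ for the lowest eigenvalue. If $\mathcal A=\mathcal B$, then $\Psi\ge0$ means that $\Psi(\mathbf n)$ is positive semidefinite for all $\mathbf n$, and $\mathbb 1$ denotes the constant identity matrix. Two such positive functions have a non-negative scalar product.

**Lemma 1.** *If $\mathcal A=\mathcal B$, then $e^{-\tau H}$ preserves positivity, and the ground-state space is not orthogonal to $\mathbb 1$.*

*Proof.* Use the Trotter formula. Multiplication by $e^{-sV}$ and the map $\Psi\mapsto e^{-sh}\Psi e^{-sh}$ preserve positivity. So does $e^{sD_\alpha^2/2}$, because it is a Gaussian average of the maps $e^{\theta D_\alpha}$, which rotate one $\mathbf n_x$ and conjugate with a unitary matrix.

Now split a Hermitian ground state into its positive and negative parts, $\Psi_+-\Psi_-$. The function $\Psi_++\Psi_-$ has the same norm and no smaller expectation of $e^{-H}$. It is therefore a ground state, and its overlap with $\mathbb 1$ is positive. ∎

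The next lemma is a differential form of the operator Schwarz inequality of Lieb and Ruskai [12], with the remainder kept. Let $\psi$ be a ground state of the sector $(\mathcal A,\mathcal B)$. For $\epsilon>0$ define, in the sector $(\mathcal B,\mathcal B)$,

$$W=\big(H-E(\mathcal B,\mathcal B)+\epsilon\big)^{-1}\mathbb 1=\int_0^\infty d\tau\,e^{-\tau(H-E(\mathcal B,\mathcal B)+\epsilon)}\mathbb 1 .\tag{5}$$

The Trotter formula gives $e^{-\tau H}\mathbb 1\ge e^{-C_\Lambda\tau}\mathbb 1$ with a finite $C_\Lambda$. Hence $W(\mathbf n)$ is invertible. Both $W$ and $\psi$ are smooth by elliptic regularity.

**Lemma 2.** *Put $X=\psi W^{-1}$ and $\Phi=XWX^\dagger\ge0$. Then*

$$H\Phi=\big[2E(\mathcal A,\mathcal B)-E(\mathcal B,\mathcal B)+\epsilon\big]\Phi-\Gamma,\qquad \Gamma=XX^\dagger+\sum_\alpha(D_\alpha X)W(D_\alpha X)^\dagger\ge0 .\tag{6}$$

*In particular,*

$$E(\mathcal A,\mathcal A)+E(\mathcal B,\mathcal B)\le2E(\mathcal A,\mathcal B).\tag{7}$$

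*Proof.* With $\psi=XW$, the product rule gives

$$D^2\Phi=(D^2\psi)X^\dagger+X(D^2\psi)^\dagger-X(D^2W)X^\dagger+2(DX)W(DX)^\dagger .$$

The terms $V\Psi$ and $h\Psi+\Psi h$ obey the same identity without the last term. Insert $H\psi=E(\mathcal A,\mathcal B)\psi$ and $HW=[E(\mathcal B,\mathcal B)-\epsilon]W+\mathbb 1$ to obtain Eq. (6). Taking the scalar product with $\Phi$ and letting $\epsilon\to0$ gives Eq. (7). ∎

### B. From single holes to pairs and quartets

We need the main inequality in the presence of other holes. Let $b$ be either $\Lambda$ or one box of a partition of $\Lambda$ into $R\times R$ boxes. In the second case, delete the second line of Eq. (1) on all bonds that join different boxes. The other boxes may then contain *spectator* holes, with equal fixed numbers in the two halves of the valleys. Let $\mathcal F$ be the space of the left spectators, with $\mathcal F=\mathbb C$ if there are none.

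Let $\mathcal E_M$ be the lowest energy with $M$ *distinguishable* holes in $b$, in addition to the spectators. Assigning these holes to the two groups in different ways, Eq. (7) gives

$$2\mathcal E_{2k+1}\ge\mathcal E_{2k}+\mathcal E_{2k+2},\qquad 2\mathcal E_{2k}\ge\mathcal E_{2k-2}+\mathcal E_{2k+2}.\tag{8}$$

**Lemma 3.** *The lowest fermionic energy with $M$ holes in $b$ is at least $\mathcal E_M$. It equals $\mathcal E_M$ for $M=1$ and for even $M\le2L$.*

*Proof.* The inequality and the case $M=1$ are immediate. For $M=2k$, put $k$ holes in each group. The function $\mathbb 1$ pairs the $i$-th left hole with the $i$-th right hole in an on-site spin singlet, so it is antisymmetric within each pair. Since $H$ commutes with permutations of the $2k$ holes, Lemma 1 gives a ground state with the same antisymmetry. Placing the $i$-th pair in valley $i$ yields an allowed fermionic state. ∎

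**Proposition.** *For $M=1$ and $M=2$,*

$$2\mathcal E_M-\mathcal E_{2M}-\mathcal E_0\ge\Delta ,\tag{9}$$

*with $\Delta>0$ independent of $b$ and of the spectators.*

*Proof.* Apply Lemma 2 with $\mathcal B=\mathcal F$ and $\mathcal A=(\ell^2(b)\otimes\mathbb C^2)^{\otimes M}\otimes\mathcal F$. Then $\Phi$ describes $2M$ holes in $b$, and

$$(H-\mathcal E_{2M})\Phi=\lambda\Phi-\Gamma,\qquad\lambda=2\mathcal E_M-\mathcal E_{2M}-\mathcal E_0+\epsilon>0 .\tag{10}$$

We must bound $\lambda$ from below, uniformly in $\epsilon$. Let

$$q[\Psi]=\langle\Psi,(H-\mathcal E_{2M})\Psi\rangle\ge0 .$$

*Step 1: localizing the relative coordinate.* Let $P_x$ project onto the first of the $M$ holes being at $x$. Put

$$\Phi_{xy}=P_x\Phi P_y,\qquad A=\sum_x\|\Phi_{xx}\|^2>0 .$$

Since $\Phi\ge0$, any two projectors satisfy

$$\|P\Phi P'\|^2\le\|P\Phi P\|\,\|P'\Phi P'\| .\tag{11}$$

Hence $\sum_x\|\Phi_{x,x+r}\|^2\le A$ for every $r$.

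Let $u$ be a real even function on $\Lambda$ with non-negative Fourier transform, and let $u\Phi$ have the blocks $u(x-y)\Phi_{xy}$. Then $u^2\Phi\ge0$ by the Schur product theorem. The localization formula [13] reads

$$q[u\Phi]=\mathrm{Re}\,\langle u^2\Phi,(H-\mathcal E_{2M})\Phi\rangle+\tfrac12\langle\Phi,[u,[H,u]]\Phi\rangle .$$

Only the hopping of the first left hole and of the first right hole contributes to the commutator. Each contributes at most $t\|\nabla u\|^2A$, where $\|\nabla u\|^2=\sum_{\langle xy\rangle}[u(x)-u(y)]^2$. Therefore

$$0\le q[u\Phi]\le\big(\lambda\|u\|^2+2t\|\nabla u\|^2\big)A-\langle u^2\Phi,\Gamma\rangle .\tag{12}$$

The last scalar product is non-negative.

Let $v_\lambda$ have Fourier transform proportional to $(2t\omega_q+\lambda)^{-1}$, normalized by $v_\lambda(0)=1$. Then

$$\lambda\|v_\lambda\|^2+2t\|\nabla v_\lambda\|^2\le\eta(\lambda),\qquad\frac1{\eta(\lambda)}=\int\frac{d^2q}{(2\pi)^2}\frac1{2t\omega_q+\lambda}.\tag{13}$$

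Indeed, the left side is the inverse of the periodic Green function at the origin. That function is a sum over positive images, so it exceeds the integral. In two dimensions $\eta(\lambda)\to0$ as $\lambda\to0$, as in the familiar weak-coupling bound state [14].

*Step 2: a local test state.* Let $P_x^o$ project onto the first hole being alone at $x$ among the $M$ holes. Define

$$\mathcal T_x\Psi=\tfrac12\,\mathbb 1_{\rm spin}\otimes\int d\mathbf n_x\,\mathrm{Tr}_{\rm spin}\big(P_x^o\Psi P_x^o\big),\qquad\Xi=\sum_x\mathcal T_x\Phi ,\tag{14}$$

where "spin" refers to the first hole. The $\mathcal T_x$ are mutually orthogonal projections and preserve positivity. The Appendix shows that there is a constant $\lambda_1>0$ such that, for $\lambda\le\lambda_1$,

$$q[\Xi]\le CA,\qquad\|\Xi\|^2\ge cA,\qquad\langle\Xi,\Gamma\rangle\ge c\|\Xi\|^2 .\tag{15}$$

*Step 3: conclusion.* Suppose $\lambda\le\lambda_1$, and write $v=v_\lambda$ and $\eta=\eta(\lambda)$. Since $v\Xi=\Xi$, Eq. (10) gives

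$$\langle\Xi,(H-\mathcal E_{2M})v\Phi\rangle=\lambda\|\Xi\|^2-\langle\Xi,\Gamma\rangle+\langle\Xi,[H,v]\Phi\rangle .$$

We bound every term except $\langle\Xi,\Gamma\rangle$.

- The left side is at most $(q[\Xi]\,q[v\Phi])^{1/2}\le C\sqrt\eta\,A$ in modulus, by the Schwarz inequality for $q$ and Eqs. (12), (13) and (15).
- The commutator term is at most $8t\max|\nabla v|\,A\le C\sqrt\eta\,A$ in modulus.
- Finally, $\lambda\|\Xi\|^2\le\eta A$.

Thus $\langle\Xi,\Gamma\rangle\le C\sqrt\eta\,A$. By Eq. (15) it is also at least $cA$. Hence $\eta(\lambda)$, and therefore $\lambda$, exceeds a positive constant. ∎

*Proof of Theorem 1.* The first statement is Eq. (9) for $M=1$ and $b=\Lambda$, together with Lemma 3.

For the second, note that $W$ is now a scalar and that $T\psi$ is also a ground state. Add the functions $\Phi$ and $\Gamma$ built from $\psi$ and from $T\psi$. Equations (10)–(13) still hold, and now each $\Phi_{xx}$ is a multiple of the unit spin matrix. The $\xi$-terms alone give

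$$\Gamma\ge\xi\Omega\sum_x(\mathbf n_x\cdot\mathbf S_x)\Phi(\mathbf n_x\cdot\mathbf S_x)=U\sum_x\Phi_{xx}.$$

Equation (12) with $u=v_\lambda$ becomes $0\le[\eta(\lambda)-U]A$. Therefore $\lambda\ge\Delta_U$. ∎

The bound $\Delta_U$ cannot be improved in terms of $U$ and $t$ alone. For $\kappa=0$, $t_{xy}=t$ and $w_{xy}=0$, two holes of one valley decouple from the background, and $\Delta_U$ is their binding energy in the infinite system.

*Proof of Theorem 2.* The first statement is Eq. (9) for $M=2$, together with Lemma 3. Put $d_j=2\mathcal E_{2j}-\mathcal E_{2j-2}-\mathcal E_{2j+2}$. Then $d_j\ge0$ by Eq. (8), and $d_1\ge\Delta$. For $0<k<L$,

$$\mathcal E_{2k}-\Big(1-\frac kL\Big)\mathcal E_0-\frac kL\,\mathcal E_{2L}=\sum_{j=1}^{L-1}\frac{\min(j,k)\,[L-\max(j,k)]}L\,d_j\ge\frac\Delta L .\tag{16}$$

This proves the second statement for even $M$. For odd $M$ use the first inequality in Eq. (8), noting that at least one of $M\pm1$ lies strictly between $0$ and $2L$. ∎

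### C. Clusters at finite doping

We now prove Theorem 3. Fix a partition into $R\times R$ boxes. Let $H_{\rm cut}$ be $H-\mu N$ without the hole terms on the bonds between boxes. It conserves the box occupations $\mathcal N=(N_b)$. Let $E(\mathcal N)$ be its lowest energy at given $\mathcal N$, and let $s(\mathcal N)$ be the number of boxes with $0<N_b<2L$.

First, $E(\mathcal N)\ge E_g(\mu)$ for all $\mathcal N$. Indeed, in a state with definite $\mathcal N$ the deleted hopping has zero expectation, and the deleted potentials are non-positive.

Next, $H_{\rm cut}$ has a separate SU($L$) valley symmetry in each box. Every multiplet contains a state whose valley occupations differ by at most one. So $E(\mathcal N)$ is attained with $\lceil N_b/2\rceil$ holes in the left valleys and $\lfloor N_b/2\rfloor$ in the right ones.

If all $N_b$ are even, the other boxes are therefore spectators for any given box. By Lemma 3, Eq. (16) applies to each box with $0<N_b<2L$, since the term $-\mu N$ cancels from it. The two comparison sectors have $N_b=0$ and $N_b=2L$, so their value of $s$ is smaller by one. Induction on $s$ gives

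$$E(\mathcal N)\ge E_g(\mu)+\frac\Delta L\,s(\mathcal N)\qquad(\text{all }N_b\text{ even}).$$

For general $\mathcal N$, let $\mathcal N^\pm$ be obtained by rounding every $N_b$ up or down to an even number. Equation (7) gives $2E(\mathcal N)\ge E(\mathcal N^+)+E(\mathcal N^-)$. Since $L\ge2$, we have $s(\mathcal N^+)+s(\mathcal N^-)\ge s(\mathcal N)$.

Every hole counted by $N_R$ lies in a box counted by $s$, and such a box holds fewer than $2L$ holes. Hence

$$H_{\rm cut}\ge E_g(\mu)+\frac\Delta{2L}\,s\ge E_g(\mu)+\frac\Delta{4L^2}\,N_R .\tag{17}$$

Finally, each deleted bond term is bounded below by $-2t(N_x+N_y)$. Average over the $R^2$ translations of the partition. A given bond is deleted with probability $1/R$, and each site has four bonds. Thus $H-\mu N$ is at least the average of $H_{\rm cut}$ minus $8tN/R$. With Eq. (17), this proves Eq. (3). ∎

### D. Gap of an unpaired hole

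To prove Theorem 4 we use the world-line expansion of Grover [10] (see also Ref. [15]), applied to the sites of odd occupation. The additional ingredient is the following estimate of their line tension in the presence of the spin-background.

For a set of sites $Y$, let $H_Y$ be $H-\mu N$ without the hopping on bonds that touch $Y$. We claim that, on states in which every site of $Y$ is oddly occupied,

$$H_Y\ge E_g(\mu)+\Sigma\,|Y|,\qquad\Sigma=\max\Big\{\frac{\xi\Omega}8,\ \frac{\nu\Omega}2-4|J|-32t\Big\}.\tag{18}$$

For the first bound, let $\tilde H_Y$ be $H_Y$ without the $\xi$-terms on $Y$. On odd sites $(\mathbf n_x\cdot\mathbf S_x)^2=\frac14$, so $H_Y=\tilde H_Y+\xi\Omega|Y|/8$ there. On the full Fock space, $\tilde H_Y$ has the form (4), with one valley in each group. It commutes with $N_x$ and $\mathbf S_x^2$ for $x\in Y$.

The function $\mathbb 1$ is a spin singlet on every site. By Lemma 1, $\tilde H_Y$ therefore has a ground state with definite $N_x$ and $\mathbf S_x=0$ on $Y$. In that state $\tilde H_Y$ and $H-\mu N$ have the same expectation. Hence $\tilde H_Y\ge E_g(\mu)$.

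For the second bound, let $E'$ be the ground-state energy of $H-\mu N$ restricted to $\Lambda\setminus Y$. An odd site has spin $\frac12$, so its kinetic term is at least $\nu\Omega/2$. The remaining terms on its four bonds are at least $-4|J|-32t$. Thus

$$H_Y\ge E'+|Y|\big[\nu\Omega/2-4|J|-32t+\min(0,-4\mu)\big].$$

On the other hand, $E_g(\mu)\le E'+|Y|\min(0,-4\mu)$. To see this, take the sites of $Y$ empty or full, with a wave function constant in their $\mathbf n_x$. This proves Eq. (18).

Now take normalized states $\Psi$ and $\Psi'$ with odd $N$ and a definite parity on every site. Expand $\langle\Psi',e^{-\tau(H-\mu N)}\Psi\rangle$ in the hopping. The series converges absolutely in finite volume.

Each hop reverses the parity at both ends of its bond. The odd space-time segments, joined by the hops, therefore form disjoint closed loops and open lines that end at time $0$ or $\tau$. Let $\mathcal L$ be the union of the open lines. Since $N$ is odd, at least one line runs from $0$ to $\tau$. The total duration of $\mathcal L$ thus obeys $|\mathcal L|\ge\tau$.

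Sum all terms with the same $\mathcal L$. Between two hops of $\mathcal L$ this gives the evolution with $H_Y$, where $Y$ is the set of odd sites currently on $\mathcal L$. Each hop of $\mathcal L$ has norm at most $4t$. By Eq. (18), a given $\mathcal L$ with $n$ hops contributes at most

$$(4t)^n\,e^{-\tau E_g-\Sigma|\mathcal L|}\le e^{-\tau(E_g+\Sigma-\Sigma')}\,(4t)^ne^{-\Sigma'|\mathcal L|},\qquad32t<\Sigma'<\Sigma .$$

If no such $\Sigma'$ exists, there is nothing to prove.

At each hop a line chooses one of four neighbors and one of two time directions. The integral over the length of the preceding segment gives at most $1/\Sigma'$. The sum for one line is therefore bounded by $\sum_n(32t/\Sigma')^n<\infty$, and there are at most $|\Lambda|$ lines.

The matrix element is thus bounded by $e^{-\tau(E_g+\Sigma-\Sigma')}$ times a factor independent of $\tau$. Letting $\tau\to\infty$ and then $\Sigma'\to32t$ proves Theorem 4. ∎

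## III. Discussion and Summary

The theorems confirm the expectation of KM that the holes bind. They modify the large-$N$ picture in three respects.

(a) *The spin-gap is not needed for binding.* Theorems 1–3 hold for every $J$, whether the background is ordered, critical or disordered. The gap does set the scale deep in the QD regime. For $|J|,t\ll\Omega$ the spin-gap of the undoped system approaches $\Omega$, and Theorem 4 gives an unpaired hole a cost of nearly $\nu\Omega/2$ or more at every doping. For $\kappa=\xi=1$ this is $3\Omega/8$, the energy of one spinon. Two such energies reproduce the estimate of Ref. [6].

(b) *Pairs are not the final bound states.* With two valleys, two pairs bind at every coupling. For translation-invariant couplings, the energy density is convex in the doping $\delta$ in the thermodynamic limit, so Theorem 3 also applies at fixed $\delta$. In a dilute Fermi liquid, a dilute holon metal or a dilute gas of independent pairs, $\langle N_R\rangle/\langle N\rangle\to1$ as $\delta\to0$. Choosing $R\ge64L^2t/\Delta$ in Eq. (3) shows that such states lie above the ground state by at least $\Delta/8L^2$ per hole in this limit.

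(c) *There is no spinless bound state of charge $e$.* For rotation-invariant couplings the background carries integer angular momentum, so every state with odd $N$ has half-integer spin. This elementary observation agrees with Wen's assignment of quantum numbers [2], and not with that of Ref. [1].

The results have the following limits. We have not addressed the doping-induced magnetic transition or its critical doping, and we have not proved superconducting long-range order. Theorem 3 gives no upper bound on the size of the clusters, so it does not exclude phase separation into dense droplets. At weak coupling our bound $\Delta$ is exponentially small, and Theorem 3 is then informative only at very low doping. Like the KM action, Eq. (1) contains no Coulomb repulsion, no hedgehog Berry phases and no dipole coupling of the kind used in Ref. [5].

In summary, the holes of the rotating-frame theory bind at every spin-stiffness, by an energy that survives the thermodynamic limit. At low doping, with two valleys, they form clusters of at least four. At strong coupling, unpaired holes are gapped at every doping.

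## Appendix: Local estimates

We prove Eq. (15) in the setting of the Proposition, in units $\Omega=1$ and for $\lambda\le1$. Write $K_x=-\frac12\sum_{\alpha\text{ at }x}D_\alpha^2\ge0$.

**(a) Removing the extensive energy.** Let $Y\subset b$ consist of one or two sites. In the sector of $\Phi$, decompose

$$H=\sum_{x\in Y}K_x+H^{\rm far}+B .$$

Here $B$ contains the $J$-terms that touch $Y$, and the operators $h$ of the $2M\le4$ holes in $b$. Thus $\|B\|\le C$. The rest, $H^{\rm far}$, does not involve $\mathbf n_x$ for $x\in Y$. It conserves the positions of the holes in $b$ and does not act on the spins of those in $Y$.

Let $e$ be the lowest eigenvalue of $H^{\rm far}$. Clearly $\mathcal E_{2M}\ge e-C$. A ground state of $H^{\rm far}$ that is constant in the $\mathbf n_x$ with $x\in Y$ gives $\mathcal E_{2M}\le e+C$. Hence

$$G_Y=\sum_{x\in Y}K_x+(H^{\rm far}-e)\ge0,\qquad\big|\,q[\Psi]-\langle\Psi,G_Y\Psi\rangle\big|\le C\|\Psi\|^2 .\tag{A1}$$

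A single hop does not connect different diagonal blocks. Equation (12) with $u(r)=\delta_{r,0}$ therefore gives $\sum_xq[\Phi_{xx}]\le CA$. By Eq. (A1),

$$\sum_x\langle\Phi_{xx},G_x\Phi_{xx}\rangle\le CA .\tag{A2}$$

On the block $P_x^o\Psi P_x^o$, the operator $K_x$ acts only on $\mathbf n_x$ and on the left and right spins of the first hole. In these variables $\mathcal T_x$ projects onto a zero mode of $K_x$. So $\mathcal T_x$ commutes with $G_x$. Equations (A1) and (A2) then give $q[\Xi]\le CA$, the first bound in Eq. (15).

**(b) The first hole is alone with finite weight.** Put $\Phi_x^o=P_x^o\Phi P_x^o$ and $A_o=\sum_x\|\Phi_x^o\|^2$. We show that $A_o\ge c_1A$ for small $\lambda$, with a constant $c_1>0$. For $M=1$ we have $A_o=A$.

For $M=2$, let $P^o=\sum_xP_x^o$ act from the left, and put $P^d=1-P^o$. The operator $P^dHP^d$ conserves the common position of the two left holes. Let $\chi$ be a normalized ground state of it in the range of $P^d$, with these holes at $x$. Put $e_0=q[\chi]$.

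Choose a neighbor $x'$ of $x$ in $b$. Let $\chi'$ be obtained by moving the second left hole to $x'$ and multiplying by $t_{x'x}$. Then

$$\langle\chi',\chi\rangle=0,\qquad\langle\chi',H\chi\rangle=-\|\chi'\|^2\le-t_0^2 .$$

Take $Y=\{x,x'\}$. The move is bounded and commutes with $H^{\rm far}$. Its commutators with the $D_\alpha$ at $Y$ are bounded. Equation (A1) therefore gives $q[\chi']\le C(1+e_0)$, so for $\theta>0$

$$0\le q[\chi+\theta\chi']\le e_0-2\theta t_0^2+C\theta^2(1+e_0).$$

A small fixed $\theta$ shows that $e_0\ge c_0$ for a constant $c_0>0$. The part of $H$ that connects $P^d$ with $P^o$ is bounded hopping. Hence, for every $\Psi$,

$$q[\Psi]\ge\tfrac12c_0\|\Psi\|^2-C\|P^o\Psi\|^2 .\tag{A3}$$

Fix $\lambda_1\le1$ with $\eta(\lambda_1)\le c_0/4$. Apply Eq. (A3) to $\Psi=v_{\lambda_1}\Phi$. For $\lambda\le\lambda_1$, Eqs. (11)–(13) give

$$q[\Psi]\le\tfrac14c_0A,\qquad\|\Psi\|^2\ge A,\qquad\|P^o\Psi\|^2\le\frac{\eta(\lambda_1)}{\lambda_1}\sqrt{A_oA}.$$

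Together these imply $A_o\ge c_1A$.

**(c) Averaging over one sphere.** We have

$$\Phi_x^o\le\sum_{j=0}^3\sigma^j\Phi_x^o\sigma^j=2\,\mathbb 1_{\rm spin}\otimes\mathrm{Tr}_{\rm spin}\Phi_x^o ,$$

where $\sigma^0$ is the unit matrix. The map $e^{-sK_x}$ preserves positivity. On multiples of $\mathbb 1_{\rm spin}$ it acts as the scalar heat kernel of the sphere, which is bounded for $s>0$. Therefore $0\le e^{-sK_x}\Phi_x^o\le C_s\mathcal T_x\Phi$.

The norm is monotone on positive matrices, and $1-e^{-2sK_x}\le2sK_x$. With Eq. (A2), this gives

$$A_o\le C_s^2\|\Xi\|^2+CsA .$$

Choose $s$ so that $Cs\le c_1/2$. Then $\|\Xi\|^2\ge cA$, the second bound in Eq. (15).

**(d) The remainder $\Gamma$ is locally positive.** The function $W$ belongs to the sector with no holes in $b$. For $x\in b$, the Hamiltonian of that sector is $K_x+V_x+H'$. Here $K_x=\frac12\mathbf l_x^2$, $|V_x|\le4|J|$, and $H'$ does not involve $\mathbf n_x$. For $\Psi\ge0$, the Trotter formula gives

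$$e^{-4|J|s}\,e^{-sK_x}e^{-sH'}\Psi\ \le\ e^{-sH}\Psi\ \le\ e^{4|J|s}\,e^{-sK_x}e^{-sH'}\Psi .$$

Apply this with $s=\min(\tau,1)$ and $\Psi=e^{-(\tau-s)H}\mathbb 1$. For $\tau\le1$, the function $e^{-sH'}\mathbb 1$ is independent of $\mathbf n_x$. For $\tau>1$, the heat kernel of $e^{-K_x}$ lies between two positive constants. In both cases, the values of $e^{-\tau H}\mathbb 1$ at two configurations that differ only at $x$ are comparable as matrices. By Eq. (5),

$$C^{-1}W_*\le W\le CW_* ,\tag{A4}$$

where $W_*$ is $W$ with $\mathbf n_x$ set to a fixed direction.

Fix the other $\mathbf n_y$. Contract all left indices of $P_x^oX$, except the spin of the first hole, with an arbitrary fixed vector. This gives a map $Z(\mathbf n_x):\mathcal F\to\mathbb C^2$. No other hole is at $x$, so the $D_\alpha$ at $x$ act on $Z$ as on a single spin $\frac12$. Applying the definition of $\nu$ to the columns of $ZW_*^{1/2}$, and using Eq. (A4) twice, we obtain

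$$
\begin{aligned}
\sum_{\alpha\text{ at }x}\int d\mathbf n_x\,\mathrm{Tr}\,(D_\alpha Z)W(D_\alpha Z)^\dagger
&\ge\frac\nu C\int d\mathbf n_x\,\mathrm{Tr}\,ZW_*Z^\dagger\\
&\ge\frac\nu{C^2}\int d\mathbf n_x\,\mathrm{Tr}\,ZWZ^\dagger .
\end{aligned}
$$

The contracted vector was arbitrary, and the other terms of $\Gamma$ are positive. Hence $\mathcal T_x\Gamma\ge c\,\mathcal T_x\Phi$. Taking the scalar product with $\mathcal T_x\Phi\ge0$ and summing over $x$ gives the third bound in Eq. (15). ∎
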